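\documentclass[twocolumn,pre,amssymb]{revtex4}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Globally optimized Karhunen--Lo\`eve filtering of coherent noise:
arbitrary demarcation curves and guaranteed distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ground roll can be removed from a seismic record by aligning the
contaminated region and subtracting its leading Karhunen--Lo\`eve modes.
Montagne and Vasconcelos chose the region by scanning a coherence index
$CI$ over a few parameters of prescribed curves. Here we optimize over
all curves on a grid that obey given local constraints, of which there
are exponentially many. For every record and fixed $k$ and $\eps$, a
polynomial-time procedure brings the fraction $1-CI$ left by $k$ modes
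within a factor $1+\eps$ of its global minimum. The degree of the
polynomial is of order $k/\eps$, which is optimal under the gap
exponential time hypothesis. With $CI$ normalized by the energy of the
whole record, and for a wavetrain of unknown shape, delays and
stretches, we also bound the distortion of the reflections independently
of the amplitude of the ground roll. For strong ground roll a simple
version of the filter attains the smallest possible order of worst-case
error. All results are analytical.
\end{abstract}

\maketitle

\section{Introduction}

The reflections that carry the geological information in a land seismic
record are often hidden by ground roll, a train of slow surface waves of
large amplitude. Frequency and $f$--$k$ filters attenuate it, but they
also alter the clean part of the record \cite{yilmaz}. The
Karhunen--Lo\`eve (KL) filter acts locally \cite{liu}. One draws two
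curves around the wavetrain, maps the region between them onto a
rectangle, subtracts the first eigenimages, and maps the remainder back.

Montagne and Vasconcelos \cite{mv} automated the choice of the region by
maximizing a coherence index $CI$, the relative energy of the first
eigenimage. The user must still prescribe the form of the curves, and the
cost of the scan grows exponentially with their number of parameters.
In the application of Ref.~\cite{mv} there are two. The distortion of
the reflections is assessed by inspecting the filtered image. Later
filters have combined $CI$ with curvelets \cite{dashtian}, moved the KL
transform to the time-frequency domain \cite{serdyukov}, or obtained the
region from a large vision model \cite{liao}. These are also evaluated
on examples.

The underlying problem of joint alignment and low-rank approximation has
been studied in its own right. Bo{\ss}mann and Ma \cite{sr1} maximize the
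first singular value over arbitrary trace shifts, with convergence
guaranteed only to a local maximum. Their later algorithm \cite{orka}
has an error bound, but for a different objective, which penalizes
differences between neighboring traces. For the related problem of
averaging under a finite group, semidefinite relaxations certify a global
optimum on those instances where they are tight
\cite{bandeira,mixon}. Methods based on invariants estimate a waveform
from randomly shifted or dilated copies in white noise
\cite{aizenbud,hirn}. To our knowledge, no earlier polynomial-time method
comes arbitrarily close to the maximum of $CI$ over arbitrary curves on
every record. Nor do we know of a distortion bound for a KL filter whose
alignment is estimated in the presence of an arbitrary signal.

In this article we obtain both guarantees. We enumerate trial waveforms,
built from a few pilot windows of the data, and find the best pair of
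curves for each by dynamic programming. This approximates the global
optimum to any prescribed accuracy (Theorem~\ref{th:opt}), with an
exponent that cannot be improved in order (Theorem~\ref{th:hard}). The
distortion is controlled by the coherence of the \emph{clean} signal
along the admissible curves (Theorems~\ref{th:dist} and \ref{th:pilot}).
Since little of this depends on seismology, it also applies to a coherent
structure transported by a flow, as in the shifted proper orthogonal
decomposition \cite{reiss} with one moving frame.

Several ingredients are borrowed. Pilot traces and dynamic programming
are familiar in seismic alignment \cite{yilmaz,hale}. Enumerating small
samples to guess a template has been used for consensus patterns
\cite{li}, projective clustering \cite{drvw} and, with dynamic
programming, sequence partitioning \cite{kelmanov}. An approximation
scheme for choosing one point from each of many sets, in fixed dimension,
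is given in Ref.~\cite{jubran}. That $O(k/\eps)$ rows of a matrix span a
nearly optimal approximation of rank $k$ is due to Boutsidis
\textit{et al.} \cite{bdm}, building on Ref.~\cite{drvw}. Our
Lemma~\ref{lem:stack} is a discretized form of that fact.

Section~\ref{sec:klt} defines the KL transform along arbitrary curves and
Sec.~\ref{sec:filter} describes the filter. Its distortion and the limit
on its cost are treated in Sec.~\ref{sec:results}, and
Sec.~\ref{sec:conc} concludes. The longer derivations are in the
appendixes.

\section{The Karhunen--Lo\`eve Transform along a Path}
\label{sec:klt}

\subsection{Definition and main properties}

Let the record $A$ have traces $A_1,\dots,A_m$. On each trace we are given
a finite list of candidate windows $\sigma$, each specified for instance
by its start and end times. Window $\sigma$ of trace $i$ is resampled into
a vector $x_i(\sigma)\in\mathbb{R}^w$. Any further processing, such as a
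trial dispersion correction, may be included in $\sigma$. The total
number of candidate windows is $M$.

A \emph{path} $\gamma=(\sigma_1,\dots,\sigma_m)$ picks one window per
trace, and so describes a pair of demarcation curves. It is
\emph{admissible} if each pair $(\sigma_i,\sigma_{i+1})$ belongs to a
given list of $L\le M^2$ allowed transitions. The list may express bounds
on the apparent velocity, and it can always be made to include the
straight lines scanned in Ref.~\cite{mv}.

Let $X_\gamma$ be the matrix with rows $x_i(\sigma_i)$, and let
$\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of
$X_\gamma X_\gamma^t$. For $k$ modes we define
\begin{equation}
CI(\gamma)=\frac{\lambda_1+\dots+\lambda_k}{E(\gamma)},\qquad
E(\gamma)=\sum_i E_i(\sigma_i).
\label{eq:ci}
\end{equation}
The reference energies obey $E_i(\sigma)\ge\|x_i(\sigma)\|^2$, and we
assume $E(\gamma)>0$. The \emph{window normalization}
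$E_i=\|x_i\|^2$, with $k=1$, gives the index of Ref.~\cite{mv}. The
\emph{record normalization} is $E_i=\|A_i\|^2$. When the windows are the
cyclic shifts of whole traces the two coincide, and $k=1$ gives the
problem of Ref.~\cite{sr1}.

For matrices, $\|\cdot\|$ is the Frobenius norm and $\|\cdot\|_*$ is the
sum of the singular values. If $P_V$ is the orthogonal projector onto
$V$, the optimality of the KL expansion reads
\begin{equation}
\lambda_1+\dots+\lambda_k=\max_{\dim V\le k}\sum_i\|P_Vx_i\|^2 .
\label{eq:ey}
\end{equation}
We write $T=\sum_{j>k}\lambda_j$ for the residual energy.

\subsection{Relation to stacks of pilot windows}

The best subspace in (\ref{eq:ey}) can be imitated by stacking a few rows
with integer weights. For $0<\eps\le1$ put
$s=4k+\lceil40k/\eps\rceil$. Let $\mathcal C$ be the set of vectors
$2^jz$, where $j\ge0$ is an integer with $4^j\le3m$, and
$z\in\mathbb{Z}^k$ has entries of modulus at most $15000k^3s/\eps$.

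\begin{lemma}\label{lem:stack}
For every matrix $X$ with rows $x_1,\dots,x_m$ there are indices
$i_1,\dots,i_s$ and weights $c_1,\dots,c_s\in\mathcal C$ such that the
row space $V$ of the $k\times w$ matrix $\sum_bc_bx_{i_b}^t$ satisfies
\begin{equation}
\sum_i\|x_i-P_Vx_i\|^2\le(1+\eps)T .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:stack}. Note that $\mathcal C$ does not
depend on the data, and that the error is relative to $T$. An error
relative to the total energy would grow with the ground roll.

\section{The Globally Optimized KL Filter}
\label{sec:filter}

We call \emph{template} the row space of a stack of any $s$ of the $M$
candidate windows, with weights in $\mathcal C$. The filter has three
steps.

(i) For each template $V$, find an admissible path $\gamma_V$ maximizing
\begin{equation}
\Phi_V(\gamma)=\frac{\sum_i\|P_Vx_i(\sigma_i)\|^2}{E(\gamma)} .
\end{equation}

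(ii) Among the paths $\gamma_V$, keep the one with the largest $CI$. Call
it $\hat\gamma$.

(iii) Subtract the first $k$ eigenimages of $X_{\hat\gamma}$, mapped back
to the original windows, from the record.

To carry out step (i), note that a sum $\sum_i\phi_i(\sigma_i)$ is
maximized over admissible paths by the recursion
\begin{equation}
B_i(\sigma)=\phi_i(\sigma)+\max_{\sigma'\to\sigma}B_{i-1}(\sigma'),
\label{eq:dp}
\end{equation}
using $O(M+L)$ additions and comparisons. In the record normalization $E$
is constant, so one pass suffices. Otherwise we use Megiddo's theorem
\cite{megiddo}: if linear objectives over a set can be optimized with $p$
comparisons and $q$ additions, then a ratio of two of them, with positive
denominator, can be optimized in $O(p(p+q))$ operations.

There are at most $(M|\mathcal C|)^s$ templates, and
$|\mathcal C|=O(\log 3m)$ for fixed $k$ and $\eps$. The total cost is thus
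$M^{O(k/\eps)}$ times a fixed polynomial in $M$ and $w$, with a prefactor
depending only on $k$ and $\eps$.

\begin{theorem}\label{th:opt}
For every record and either normalization,
\begin{equation}
1-CI(\hat\gamma)\le(1+\eps)\min_\gamma\,[1-CI(\gamma)],
\label{eq:opt}
\end{equation}
where the minimum runs over all admissible paths.
\end{theorem}

To see this, let $\gamma$ be optimal and apply Lemma~\ref{lem:stack} to
$X_\gamma$. The resulting $V$ is one of the templates, and
$T\le E(\gamma)[1-CI(\gamma)]$. By (\ref{eq:ey}),
\begin{align}
CI(\hat\gamma)&\ge CI(\gamma_V)\ge\Phi_V(\gamma_V)\ge\Phi_V(\gamma)
\nonumber\\
&\ge CI(\gamma)-\eps[1-CI(\gamma)],
\label{eq:chain}
\end{align}
which is (\ref{eq:opt}).

For $k=1$ there is a much cheaper \emph{single-pilot filter}, whose
templates are the nonzero candidate windows themselves. In the record
normalization it takes $O(M^2w+ML)$ operations and at most $M$ singular
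value decompositions. Since
$\sum_{i,p}\ip{x_i}{x_p}^2=\sum_j\lambda_j^2$, the direction of some row
of $X_\gamma$ captures an energy of at least
$\lambda_1^2/\sum_j\lambda_j$. The chain (\ref{eq:chain}) then gives
$CI(\hat\gamma)\ge\max_\gamma CI(\gamma)^2$, and hence (\ref{eq:opt})
with $\eps=1$.

Reference~\cite{mv} also allows $l$ adjacent sectors and averages their
indices. For fixed $l$ this case is covered as well. Let $\sigma$ list
all $l+1$ boundary times, and enumerate one template per sector. We must
then minimize an average of $l$ ratios, formed from $2l$ sums of
nonnegative terms $E_i-\|P_Vx_i\|^2$ and $E_i$. Sort each partial sum into
geometric bins of ratio $e^{\eps/2m}$, with a separate bin for zero. At
each trace, keep one partial path for each $\sigma$ and each combination
of bins. By induction, every partial path of length $i$ has a retained
counterpart, ending at the same $\sigma$, whose sums agree with its own
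within a factor $e^{i\eps/2m}$. So (\ref{eq:opt}) holds with the factor
$(1+\eps)e^\eps$. For rational data the number of bins is polynomial in
the input length.

\section{Results}
\label{sec:results}

\subsection{Distortion of the reflections}
\label{sec:dist}

A large index does not by itself mean that the right thing was removed.
In the window normalization, a region that is empty on all traces but one
has $CI=1$. We therefore use the record normalization in
Secs.~\ref{sec:dist}--\ref{sec:ex}. We take one sector and $k=1$. Several
modes are treated in Appendix~\ref{app:modes}.

Regard the traces as elements of $H=L^2(\mathbb{R})$. A window $\sigma$
with start $t_0$ and duration $d$ defines the orthogonal map
\begin{equation}
(S_\sigma g)(t)=d^{-1/2}g\big((t-t_0)/d\big).
\label{eq:affine}
\end{equation}
Let $H_0$ be a $w$-dimensional space of functions supported in $[0,1]$,
such as cubic splines, with projector $\Pi_0$. We set
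$x_i(\sigma)=\Pi_0S_\sigma^{-1}A_i$. The proofs only require the
$S_\sigma$ to lie in a group $\mathcal G$ of orthogonal maps that
contains $-1$. They thus cover discrete shifts and all-pass dispersion
corrections too.

For a path with maps $S_i$ and a unit vector $v\in H_0$, let $P$ project
each trace $i$ onto $S_iv$. The filtered record is $F=(1-P)A$, with the
path $\hat\gamma$ and its first KL waveform $v$. Suppose that
\begin{equation}
A=G+N,\qquad G_i=a_iS_i^\circ f .
\label{eq:model}
\end{equation}
Here $G$ is the ground roll. Its unit waveform $f\in H_0$, its amplitudes
$a_i$ and its admissible path $\gamma^\circ$, with maps $S_i^\circ$, are
all unknown. The remainder $N\ne0$ is arbitrary. It contains the
reflections, the random noise and any misfit of the model, and the ideal
output is $F=N$.

Two quantities govern the error. The first is the coherence of $N$ along
admissible paths,
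\begin{equation}
\Lambda=\max_\gamma\max_{v\in H,\,\|v\|=1}\sum_i\ip{N_i}{S_iv}^2,
\quad \chi=\frac{\Lambda}{\|N\|^2}.
\end{equation}
By the duality between the largest singular value and $\|\cdot\|_*$,
\begin{equation}
\Big|\sum_i\ip{N_i}{S_iY_i}\Big|\le\sqrt\Lambda\,\|Y\|_*
\label{eq:dual}
\end{equation}
for every admissible path and every matrix $Y$ with rows $Y_i\in H$. This
remains true if some $S_i$ are replaced by $-S_i$.

The second depends only on $f$ and $\mathcal G$. Call $Wf-f$, with
$W\in\mathcal G$, a \emph{short chord} if its norm is less than 1. Let
$K\ge1$ be the smallest number such that
\begin{equation}
\|Y\|_*\le\sqrt K\,\|Y\|
\label{eq:K}
\end{equation}
for all matrices, with any number of rows, whose rows are multiples of
short chords. Appendix~\ref{app:K} shows that $K$ is finite for the full
group of shifts and stretches whenever $f$ has three square-integrable
derivatives, as a cubic spline does.

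\begin{theorem}\label{th:dist}
Under (\ref{eq:model}), the filter of Sec.~\ref{sec:filter} satisfies
\begin{equation}
\frac{\|F-N\|}{\|N\|}\le20\sqrt{K\chi}+\sqrt\eps ,
\label{eq:dist}
\end{equation}
whatever the amplitudes $a_i$.
\end{theorem}

The difficulty is that the true and the fitted ground roll are both
large, and have rank one along different paths. Applying (\ref{eq:dual})
to each separately gives a bound that grows with $\|G\|$. We need a bound
in terms of their difference.

\begin{lemma}\label{lem:chord}
Take an admissible path, with arbitrary signs attached to its maps $S_i$,
and a unit vector $v$. Put $r_i=\|S_iv-S_i^\circ f\|$ and
$\rho^2=\sum_ia_i^2r_i^2$. Then
\begin{equation}
\Big|\sum_ia_i\ip{N_i}{S_iv-S_i^\circ f}\Big|\le5\sqrt{K\Lambda}\,\rho .
\end{equation}
\end{lemma}

To prove this, let $j$ minimize $r_j$. Set $g=S_j^{-1}S_j^\circ f$ and
$W_i=(S_i^\circ)^{-1}S_iS_j^{-1}S_j^\circ\in\mathcal G$. Then
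\begin{equation}
S_iv-S_i^\circ f=S_i(v-g)+S_i^\circ(W_if-f).
\label{eq:split}
\end{equation}
Here $\|v-g\|=r_j\le r_i$, and therefore $\|W_if-f\|\le2r_i$. Write
$\rho^2=\rho_1^2+\rho_2^2$, where $\rho_1$ collects the traces with
$r_i<1/2$. On these traces the first term of (\ref{eq:split}) has rank one
along the given path, and the second consists of short chords along
$\gamma^\circ$. By (\ref{eq:dual}) and (\ref{eq:K}) they contribute at
most $(1+2\sqrt K)\sqrt\Lambda\,\rho_1$. On the other traces
$\sum a_i^2\le4\rho_2^2$, so treating $S_iv$ and $S_i^\circ f$ separately
gives at most $4\sqrt\Lambda\,\rho_2$. The lemma follows from
$3\rho_1+4\rho_2\le5\rho$.

Now take any projector $P$ of the above form and let $D=(1-P)G$. Choose
the signs so that $\cos\theta_i=\ip{S_iv}{S_i^\circ f}\ge0$. Then
\[
D_i=a_i(S_i^\circ f-S_iv)+a_i(1-\cos\theta_i)S_iv
\]
and $\|D_i\|=|a_i|\sin\theta_i$. We have
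$\sin\theta_i\le r_i\le\sqrt2\sin\theta_i$ and
$1-\cos\theta_i\le\sin\theta_i$. Since $5\sqrt2+1<9$,
Lemma~\ref{lem:chord} and (\ref{eq:dual}) give
\begin{equation}
|\ip ND|\le9\sqrt{K\Lambda}\,\|D\| .
\label{eq:ND}
\end{equation}
Moreover $\|PN\|^2\le\Lambda$, and
\begin{equation}
\|(1-P)A\|^2=\|N\|^2+\|D\|^2+2\ip ND-\|PN\|^2 .
\label{eq:id}
\end{equation}
If the left side is at most $\|N\|^2+\Delta^2$, then
$\|D\|^2\le18\sqrt{K\Lambda}\|D\|+\Lambda+\Delta^2$, and so
$\|D\|\le19\sqrt{K\Lambda}+\Delta$. As $F-N=D-PN$, we conclude that
\begin{equation}
\begin{split}
&\|F\|^2\le\|N\|^2+\Delta^2\\
&\qquad\Longrightarrow\quad\|F-N\|\le20\sqrt{K\Lambda}+\Delta .
\end{split}
\label{eq:master}
\end{equation}
The pair $(\gamma^\circ,f)$ leaves an energy of at most $\|N\|^2$.
Theorem~\ref{th:opt} therefore gives $\|F\|^2\le(1+\eps)\|N\|^2$, and
Theorem~\ref{th:dist} follows.

An error of order $\sqrt\Lambda$ is unavoidable. For $G\neq0$ let
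$Y=\sqrt\Lambda\,G/\|G\|$. Then $A=(G-Y)+(N+Y)$ is a second decomposition
of the form (\ref{eq:model}), with the same waveform and path, and with
$\Lambda$ at most four times larger. Any filter, even one that is told
$f$ and $\gamma^\circ$, errs by at least $\sqrt\Lambda/2$ for one of the
two.

\subsection{One pilot suffices for strong ground roll}

To make the last term of (\ref{eq:dist}) as small as the first we would
need $\eps\sim\chi$, which is expensive. This is unnecessary when the
ground roll dominates. Let $r_0$ be the least value of
$\|S_\sigma f\pm S_i^\circ f\|$ over both signs, all traces $i$ and all
windows $\sigma\ne\sigma_i^\circ$.

\begin{theorem}\label{th:pilot}
If $\|G\|\ge4\|N\|$, the single-pilot filter satisfies
\begin{equation}
\frac{\|F-N\|^2}{\|N\|^2}\le C\left[K\chi+
\min\left\{\sqrt\chi,\frac{\chi\|N\|^2}{r_0^2\|G\|^2}\right\}\right]
\label{eq:pilot}
\end{equation}
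with an absolute constant $C$.
\end{theorem}

Thus the distortion tends to zero with $\chi$, however fine the grid. Once
also $\|G\|\ge\|N\|/r_0$, the error is $O(\sqrt{K\Lambda})$, which is
optimal up to a factor depending only on $f$ and $\mathcal G$.

We first exhibit a good pilot. Let $y_p=\Pi_0(S_p^\circ)^{-1}N_p$, and let
$\beta_p$ be the supremum of $|\ip{y_p}{e}|$ over short chords $e$
rescaled to unit norm (zero if there is none). Choose one such $e_p$ per
trace, and apply (\ref{eq:dual}) and (\ref{eq:K}) to the rows
$\ip{y_p}{e_p}\Pi_0e_p$. As $\Pi_0$ does not increase $\|\cdot\|_*$, we
get $\sum_p\ip{y_p}{e_p}^2\le K\Lambda$. Hence
$\sum_p\beta_p^2\le K\Lambda$, and
\[
\sum_p\left(\frac{\|y_p\|^2}{\|N\|^2}+\frac{\beta_p^2}{K\Lambda}\right)
\le2=\sum_p\frac{2a_p^2}{\|G\|^2}.
\]
So there is a $p$ with $a_p\ne0$ for which $z=y_p/a_p$ and
$b=\beta_p/|a_p|$ obey
\begin{equation}
\|z\|\le\frac{\sqrt2\|N\|}{\|G\|}<\frac38,\qquad
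b^2\|G\|^2\le2K\Lambda .
\label{eq:good}
\end{equation}
The vector $u=f+z=x_p(\sigma_p^\circ)/a_p$ spans one of the templates, and
$\|u\|^2<2$.

Let $S_i$ be the maps of the path found for this template. Choose their
signs so that $W_i=(S_i^\circ)^{-1}S_i$ has $\ip f{W_if}\ge0$. Put
$r_i=\|W_if-f\|$, $\rho^2=\sum a_i^2r_i^2$, and
\[
\psi_i=\ip f{W_iu},\qquad n_i=\ip{N_i}{S_iu}.
\]
Let $\psi=\ip fu$ and $n_i^\circ$ be the same quantities along
$\gamma^\circ$. The path found is at least as good for $u$ as
$\gamma^\circ$, that is,
$\sum(a_i\psi_i+n_i)^2\ge\sum(a_i\psi+n_i^\circ)^2$. Consequently
\begin{align}
\sum a_i^2(\psi^2-\psi_i^2)\le{}&\sum n_i^2+2\sum a_i(\psi_i-\psi)n_i
\nonumber\\&+2\psi\sum a_i(n_i-n_i^\circ).
\label{eq:basic}
\end{align}

For the left side we use
\[
\psi-\psi_i=\ip{f-W_i^{-1}f}{u}=\tfrac12r_i^2+\ip{f-W_i^{-1}f}{z}.
\]
The last term has modulus at most $3r_i^2/8$ if $r_i\ge1$, and at most
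$r_ib\le r_i^2/4+b^2$ if $r_i<1$. In both cases
$\psi-\psi_i\ge r_i^2/8-b^2$. Also $1/4\le\psi+\psi_i\le3$, by
(\ref{eq:good}). The left side of (\ref{eq:basic}) is therefore at least
$\rho^2/32-6K\Lambda$.

On the right side, $\sum n_i^2\le2\Lambda$ and
$|\psi_i-\psi|\le\sqrt2r_i$, so the first two terms are at most
$2\Lambda+4\sqrt\Lambda\rho$. In the last sum we split $u=f+z$. The part
due to $f$ has modulus at most $5\sqrt{K\Lambda}\rho$, by
Lemma~\ref{lem:chord}. The part due to $z$ involves only traces with
$\sigma_i\ne\sigma_i^\circ$, on which
$\sum a_i^2\le\min\{\|G\|^2,\rho^2/r_0^2\}$. We bound it by two
applications of (\ref{eq:dual}). Altogether,
\[
\frac{\rho^2}{32}\le8K\Lambda+19\sqrt{K\Lambda}\,\rho
+8\sqrt\Lambda\|N\|\min\Big\{1,\frac{\rho}{r_0\|G\|}\Big\}.
\]
Solving this for each entry of the minimum shows that $\rho^2/\|N\|^2$
obeys a bound of the form (\ref{eq:pilot}).

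Finally, combine the path just found with the waveform $f$. For this pair
$\|D\|\le\rho$, so by (\ref{eq:ND}) and (\ref{eq:id}) it leaves an energy
of at most $\|N\|^2+\rho^2+18\sqrt{K\Lambda}\rho$. Steps (ii) and (iii)
leave no more than that, and (\ref{eq:master}) completes the proof.

\subsection{Comparison with straight demarcation lines}
\label{sec:ex}

The number $\chi$ is small when the reflections cross the admissible
curves. Indeed, suppose that at each aligned time at most $\xi$ of the
aligned traces $Y_i$ are nonzero. The Cauchy--Schwarz inequality gives
$\|\sum u_iY_i\|^2\le\xi\sum u_i^2\|Y_i\|^2$, so
\begin{equation}
\lambda_1\le\xi\max_i\|Y_i\|^2 .
\label{eq:overlap}
\end{equation}
Let $N$ consist of $J$ nonoverlapping events, each with equal energy on
all traces and with this property along every admissible path. Since
$\sqrt\Lambda$ is a norm in $N$, we find $\chi\le J\xi/m$.

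For an explicit case, take windows of unit duration with integer starts,
advancing by 1, 2 or 3 from one trace to the next. Let $N$ consist of $J$
flat reflections of unit duration, and let $G_i(t)=af(t-t_i)$ with
$t_i=i+\lfloor i^2/m\rfloor$. With $\mathcal G$ the signed integer shifts
we have $\xi=K=1$ and $r_0=\sqrt2$. Theorem~\ref{th:pilot} gives
\[
\|F-N\|=O(\sqrt{J/m})\,\|N\|
\]
whenever $\|G\|\ge4\|N\|$. The same holds for any other admissible delays
$t_i$.

In a sector bounded by two straight lines, on the other hand, the points
with a given aligned time lie on a straight line. Such a line is within
distance 1 of the parabola $i+i^2/m$ for at most $2\sqrt{2m}+2$ values of
$i$. By (\ref{eq:overlap}), $\|PG\|=O(m^{-1/4})\|G\|$. Subtracting the
first eigenimage of \emph{any} straight sector thus gives
\[
\|F-N\|\ge[1-O(m^{-1/4})]\,\|G\|-\|N\| .
\]
For large $m$ it leaves almost all of the ground roll in place.

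\subsection{Optimality of the exponent}

The gap exponential time hypothesis (Gap-ETH) \cite{dinur,mr} is a
standard conjecture of complexity theory. We use it in the following
form. For some $\eta,\delta>0$, no algorithm running in time
$O(2^{\eta q})$ can distinguish satisfiable 3-SAT formulas with $q$
clauses from those in which every assignment violates at least $\delta q$
clauses.

\begin{theorem}\label{th:hard}
Assume Gap-ETH. There are constants $\alpha,\eps_0>0$ such that, for each
fixed $k\ge1$ and $0<\eps\le\eps_0$, no algorithm achieves (\ref{eq:opt})
in the window normalization in time $O(\mathcal N^{\alpha k/\eps})$,
where $\mathcal N$ is the input length. This holds even for a band of
constant width whose upper edge moves by at most one sample per trace,
within prescribed ranges. Without any hypothesis, maximizing $CI$ exactly
is NP-hard, already for $k=1$.
\end{theorem}

The proof is in Appendix~\ref{app:hard}. Together with
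Theorem~\ref{th:opt}, it shows that under Gap-ETH the best exponent is of
order exactly $k/\eps$.

\section{Conclusions}
\label{sec:conc}

The optimized KL filter does not need a prescribed form for its
demarcation curves. The coherence index can be maximized over all
admissible curves, to any fixed accuracy, in polynomial time, and we have
determined the order of the best exponent under Gap-ETH. In the record
normalization the distortion is bounded in terms of the coherence of the
clean signal, however strong the ground roll is.

We have made no attempt to optimize the constants, and the general scheme
is too costly for routine use. The version intended for computation is
the single-pilot filter. The distortion bounds assume one wavetrain that
is described by a few modes after alignment, and any misfit counts as
part of $N$. We have not run the filter on data, and we make no claim
about how it compares with other filters in the field.

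\appendix

\section{Construction of the stacks}
\label{app:stack}

If $T=0$, at most $k$ rows span all the others, and coordinate vectors
serve as weights. Otherwise write $X=UZ+R$, where the $m\times k$ matrix
$U$ contains the first KL eigenvectors, $U^tR=0$ and $\|R\|^2=T$. Let
$u_i$ and $R_i$ be the rows of $U$ and $R$. If $C$ is a $k\times m$ matrix
with $CU$ invertible, then
\begin{equation}
\|X-U(CU)^{-1}CX\|^2=T+\|(CU)^{-1}CR\|^2 .
\label{eq:C}
\end{equation}
The subtracted matrix has its rows in the row space of $CX$. It therefore
suffices to make the last term at most $\eps T$, with $C$ having at most
$s$ nonzero columns, all in a common multiple of $\mathcal C$.

Introduce the probabilities
\[
p_i=\frac13\left(\frac{\|u_i\|^2}k+\frac{\|R_i\|^2}T+\frac1m\right)
\]
and the norm $[C]=\sum_i\sqrt{p_i}\|c_i\|$, where $c_i$ are the columns of
$C$. Then
\begin{equation}
\|CU\|\le\sqrt{3k}\,[C],\qquad\|CR\|\le\sqrt{3T}\,[C].
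\label{eq:br}
\end{equation}

We use the dual-set spectral--Frobenius lemma of Ref.~\cite{bdm}. It
states that if $\sum_iu_iu_i^t=I_k$, the $y_i$ are arbitrary vectors and
$k<r\le m$, then there are weights $d_i\ge0$, at most $r$ of them nonzero,
with $\lambda_{\min}(\sum d_iu_iu_i^t)\ge(1-\sqrt{k/r})^2$ and
$\sum d_i\|y_i\|^2\le\sum\|y_i\|^2$. Take $r=4k$ and $y_i=\sqrt{p_i}$, or
all $d_i=1$ if $m<4k$. With $\Omega={\rm diag}(\sqrt{d_i})$, the
pseudoinverse $(\Omega U)^+$ has operator norm at most 2. So
$C_0=(\Omega U)^+\Omega$ satisfies
\[
C_0U=I,\qquad\|C_0R\|^2\le12T,\qquad[C_0]\le4\sqrt k .
\]

Next let $R'=R-UC_0R$, so that $\|R'\|^2\le13T$ and $U^tR'=-C_0R$. Draw
$s'=\lceil40k/\eps\rceil$ independent indices with probabilities $p_i$.
Let $Q$ be the average of the corresponding matrices $u_ie_i^t/p_i$, where
$e_i$ is a coordinate vector, and put
\[
C_1=Q+(I-QU)C_0 .
\]
Then $C_1U=I$, and $C_1$ has at most $s$ nonzero columns. From
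$[Q]\le\sqrt{3k}$ and (\ref{eq:br}) we get $[C_1]\le18k^{3/2}$. As $Q$
has mean $U^t$, the matrix $C_1R=C_0R+QR'$ has mean zero. Its mean square
norm is at most
\[
\frac1{s'}\sum_i\frac{\|u_i\|^2\|R'_i\|^2}{p_i}\le\frac{39kT}{s'}.
\]
Hence some draw has $\|C_1R\|\le0.988\sqrt{\eps T}$.

Finally let $h=\eps/(400ks)$. Round the entries of column $i$ of $C_1$
toward zero, to multiples of $2^jh$, where $2^j\le p_i^{-1/2}<2^{j+1}$.
Then $4^j\le3m$, and the integers obtained have modulus at most
$36k^{3/2}/h$. The columns of the rounded matrix $C$ thus lie in
$h\mathcal C$, and $[C-C_1]\le sh\sqrt k$. By (\ref{eq:br}),
$\|CU-I\|\le0.005$ and $\|CR\|\le0.993\sqrt{\eps T}$. The last term of
(\ref{eq:C}) is therefore less than $\eps T$, which proves
Lemma~\ref{lem:stack}.

\section{The constant $K$ for shifts and stretches}
\label{app:K}

Let $f$ have compact support and three square-integrable derivatives on
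$\mathbb R$. Write $W_p$ for the map (\ref{eq:affine}) with
$p=(t_0,\ln d)\in\mathbb{R}^2$. Then $p\mapsto W_pf$ is a $C^3$ map into
$H$. We have $|\ip f{W_pf}|\le\|f\|_1\|f\|_\infty e^{-|\ln d|/2}$, and for
bounded $d$ this product vanishes at large $|t_0|$. All short chords
$\pm W_pf-f$ therefore have $p$ in some closed disk about the origin.

The equation $W_pf=\pm f$ forces the affine map to preserve the smallest
interval that supports $f$. So $p=0$ and the sign is positive. The
derivative of $W_pf$ at $p=0$ is injective, since otherwise a
one-parameter subgroup would fix $f$. By compactness there is a
$\kappa>0$ such that, on the disk,
\[
\|W_pf-f\|\ge\kappa|p|,\qquad\|W_pf+f\|\ge\kappa .
\]

Multiply $W_pf$ by a smooth cutoff equal to 1 on the disk, and expand it
in a Fourier series on a larger square. On the disk this gives
$W_pf=\sum_{j\in\mathbb{Z}^2}g_je^{i\omega j\cdot p}$, with
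$\sum(1+|j|)^6\|g_j\|^2<\infty$. In the chord $\pm W_pf-f$, the
coefficient of $g_j$ is $\pm e^{i\omega j\cdot p}-1$. Its modulus is at
most $(2+\omega|j|)/\kappa$ times the norm of the chord. A matrix $Y$ as
in (\ref{eq:K}) is thus a sum over $j$ of complex matrices of rank one,
and
\[
\|Y\|_*\le\frac{\|Y\|}{\kappa}\sum_j(2+\omega|j|)\|g_j\| .
\]
The series converges by the Cauchy--Schwarz inequality, because
$\sum(1+|j|)^{-4}<\infty$. So $K$ is finite, and it depends neither on
$m$ nor on the grid of windows.

\section{Ground roll with several modes}
\label{app:modes}

Let $H=\ell^2(\mathbb{Z})$ and let the $S_\sigma$ be integer shifts.
Suppose that $G_i=S_i^\circ g_i$, with all $g_i$ in a subspace
$V^\circ\subset H_0$ that has an orthonormal basis $f_1,\dots,f_k$. The
waveform may now change from trace to trace. Put
$\tau=\max_\omega\sum_j|\sum_tf_j(t)e^{-i\omega t}|^2\ge1$. We claim that
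the filter with $k$ modes, in the record normalization, satisfies
\begin{equation}
\|F-N\|/\|N\|\le6\sqrt{k\tau\chi}+\sqrt\eps .
\label{eq:modes}
\end{equation}

Align all traces along $\gamma^\circ$. Let $\Pi$ project onto $V^\circ$,
and let $P_d$ project onto the fitted KL subspace shifted by $d$ samples.
Let $D_d$ consist of the rows of $D=(1-P)G$ on which $\hat\gamma$ differs
from $\gamma^\circ$ by $d$. These rows lie in $(1-P_d)V^\circ$, whose
projector $R_d$ has rank at most $k$ and obeys $R_d\Pi=(1-P_d)\Pi$. Hence
\[
\|R_d(1-\Pi)\|^2\le k-\|(1-P_d)\Pi\|^2={\rm Tr}\,P_d\Pi .
\]
Parseval's identity gives $\sum_d{\rm Tr}\,P_d\Pi\le k\tau$. Since $D\Pi$
has rank at most $k$ and $D_d=D_dR_d$,
\[
\|D\|_*\le\sqrt k\|D\|+\sum_d\|D_d\|\,\|R_d(1-\Pi)\|
\le2\sqrt{k\tau}\|D\| .
\]
Together with (\ref{eq:dual}), (\ref{eq:id}), $\|PN\|^2\le k\Lambda$ and
Theorem~\ref{th:opt}, this gives
$\|D\|^2\le4\sqrt{k\tau\Lambda}\|D\|+k\Lambda+\eps\|N\|^2$. Equation
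(\ref{eq:modes}) follows as in Sec.~\ref{sec:dist}.

\section{Lower bound on the cost}
\label{app:hard}

We encode a formula as a record, through a covering construction in the
spirit of Refs.~\cite{feige,manurangsi}. There is a reduction of linear
size, preserving a constant gap $\delta$, to formulas in which every
clause has three distinct variables and every variable occurs five times.
The gap problem for such formulas is NP-hard \cite{py,feige}.

Fix an integer $r$. By adding fewer than $kr$ disjoint satisfiable
formulas of five clauses, and halving $\delta$, we may assume for large
$q$ that $kr$ divides $q$. Split the clauses into $kr$ equal blocks, and
group these into $k$ classes of $r$ blocks. Put $h=12q/(kr)$ and
$\beta=\delta/15$. A \emph{label} of a block chooses one of the seven
satisfying assignments for each of its clauses. Each block has
$\ell=7^{q/kr}$ labels.

\textit{The record.} Each trace is offered some labels. For each block
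there are $h$ traces that are offered all its labels. There is also one
\emph{test} trace for each ordered pair $(o,o')$ of distinct occurrences
of the same variable. It is offered the labels that set the variable true
at $o$ and those that set it false at $o'$. There are $12q=hkr$ tests. A
block contains $h/4$ occurrences, so each label is offered to at most $2h$
traces. The labels of a block are together offered to at most $3h$.

A label $z$ of class $j$ is represented by the window $\Theta e_j+e_z$.
Classes and labels have distinct coordinates, and the first and last
samples are unused, so $w=2+k+kr\ell$. A trace lists the windows of its
labels, each followed by $w$ samples of value $\Theta$, and is padded with
$\Theta$ to a common length $n\le4\ell w$. We add $k$ \emph{pinned}
traces, whose only allowed windows are $\Theta e_1,\dots,\Theta e_k$. This
makes $m_0=2hkr+k$ traces, and we set $\Theta=3m_0w$. Between consecutive
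traces we insert $n$ zero traces. They contribute nothing to $CI$, and
they let a curve of slope at most 1 join any two positions. The input
length is $\mathcal N\le q^{O(1)}\ell^4$.

\textit{Only label windows matter.} Any other window of an unpinned
nonzero trace has $\Theta$ as its first or last sample. With the pinned
rows it yields a submatrix
$\Theta\left(\begin{smallmatrix}I&0\\b^t&1\end{smallmatrix}\right)$, where
$b\in[0,1]^k$. The inverse has squared norm at most $(2k+1)/\Theta^2$, so
$\lambda_{k+1}\ge\Theta^2/(2k+1)$. As $E\le m_0w\Theta^2$, such a path has
$1-CI\ge1/[(2k+1)m_0w]>2\Theta^{-2}$. A path that uses only label windows
has $1-CI\le\Theta^{-2}$. For $\eps\le1$, a path obeying (\ref{eq:opt})
must therefore be of the second kind. All these paths have the same $E$,
so it remains to compare their residuals $T$.

\textit{The residual.} Up to zero rows and columns, such a path has
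$X=(\Theta B,\,Y)$, where $B$ and $Y$ are the indicator matrices of the
classes and labels chosen. Let $n_z$ traces choose the label $z$, and let
$n_j$ be the sum of the $n_z$ in class $j$. If $Q_0$ projects onto the
column space of $B$, then
\[
T_0\equiv\|(1-Q_0)Y\|^2=2hkr-\sum_j\frac{\sum_{z\in j}n_z^2}{n_j+1}.
\]
The residual $T$ is the minimum of $\|(1-Q)X\|^2$ over projectors $Q$ of
rank $k$. Put $d=\|Q-Q_0\|$. We have $BB^t\succeq Q_0$,
$\|(1-Q)Q_0\|^2=d^2/2$ and $\|YY^t\|\le m_0$. Therefore
$\|(1-Q)X\|^2\ge T_0+\Theta^2d^2/2-m_0d$, and
\begin{equation}
T_0-\tfrac12\le T\le T_0 .
\label{eq:T0}
\end{equation}

\textit{Satisfiable formulas.} A satisfying assignment determines one
label per block. Every unpinned nonzero trace is offered exactly one of
these labels, and each of them is offered to exactly $2h$ traces. Choosing
them, and using $4h^2r/(2hr+1)\ge2h-1$, we obtain
\begin{equation}
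T\le2hk(r-1)+k\le2hkr .
\label{eq:yes}
\end{equation}

\textit{Formulas with a gap.} Given any path of label windows, select in
each block its most frequently chosen label, and let $\nu$ be its count.
Give each variable the value that the selected labels assign to its first
occurrence. At least $\delta q$ clauses are violated, and each contains a
variable on whose occurrences the selected labels disagree. There are thus
at least $\delta q/5$ such variables. Each has at least four tests that
are offered none of the selected labels. Summing over blocks, we find
$\sum(2h-\nu)\ge4\delta q/5=\beta hkr$.

Within a block, $\sum_zn_z\ge h$ and $n_z\le\nu\le2h$, so
$\sum_zn_z(2h-n_z)\ge h(2h-\nu)$. Since $n_j\le3hr$,
\begin{align*}
\sum_j\frac{\sum_{z\in j}n_z^2}{n_j}
&=2hk-\sum_j\frac{\sum_{z\in j}n_z(2h-n_z)}{n_j}\\
&\le2hk-\beta hk/3 .
\end{align*}
By (\ref{eq:T0}), $T\ge2hk(r-1)+\beta hk/3-1/2$. For $h\ge9/\beta$ this
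exceeds the first bound in (\ref{eq:yes}) by at least $\beta hk/6$, that
is, by a factor of at least $1+\beta/(12r)$.

\textit{Conclusion.} For $\eps\le\beta/24$ take
$r=\lfloor\beta/(24\eps)\rfloor\ge\beta/(48\eps)$. For large $q$, the
residual of any path obeying (\ref{eq:opt}) then tells the two cases
apart. An algorithm of cost $O(\mathcal N^{\alpha k/\eps})$ would find
such a path in time $q^{O(1)}7^{192\alpha q/\beta}$. Building the record
and evaluating $T$ take $q^{O(1)}7^{O(\eps q/\beta)}$ further operations.
For small enough $\alpha$ and $\eps_0$ the total is $O(2^{\eta q})$,
contrary to Gap-ETH.

If instead we take $k=1$ and blocks of $\lceil1/\beta\rceil$ clauses,
padding $q$ to a multiple of this constant, the record has polynomial
size. An exact maximizer of $CI$ then solves the NP-hard gap problem. This
completes the proof of Theorem~\ref{th:hard}.

\end{document}
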